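\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage{tikz-cd,enumitem}
\usepackage[british]{babel}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\eqdef{\coloneqq}
\newcommand\incl{\hookrightarrow}
\newcommand\set[1]{\left\{#1\right\}}
\newcommand\clset[1]{\mathrm{cl}\set{#1}}
\newcommand\bd[2]{\partial_{#1}^{#2}}
\newcommand\cp[1]{\,{\scriptstyle\#}_{#1}\,}
\newcommand\celto{\Rightarrow}
\newcommand\compos[1]{\langle#1\rangle}
\newcommand\cone[1]{{#1}^{\triangleright}}
\newcommand\atom{{\odot}}
\newcommand\dgmSet{\atom\mathbf{Set}}
\newcommand\mdgmSet{\atom\mathbf{Set}^{\mathsf m}}
\newcommand\sSet{\mathbf{sSet}}
\newcommand\msSet{\mathbf{sSet}^{\mathsf m}}
\newcommand\Cat{\mathbf{Cat}}
\newcommand\Seg{\mathbf{Seg}}
\newcommand\Dgm{\mathbf{Dgm}}
\newcommand\Dind{\mathbf{Dgm}^{\mathsf{ind}}}
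\newcommand\Spc{\mathbf{Spc}}
\newcommand\D{\mathscr{D}}
\newcommand\pt{\mathbf{1}}
\newcommand\arr{\vec{I}}
\newcommand\Gl{\mathbb{D}}
\newcommand\F{\mathbb{F}_2}
\newcommand\Ninf{\mathbb{N}\cup\set{\infty}}
\newcommand\mk[1]{{#1}_{\mathsf m}}
\newcommand\Mol{\mathit{Mol}}
\newcommand\N{\mathsf{N}}
\newcommand\B{\mathsf{B}}
\newcommand\LL{\mathsf{L}}
\newcommand\RR{\mathsf{R}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sub}{Sub}

\newtheoremstyle{itthm}{\topsep}{\topsep}{\itshape}{0pt}{\sffamily\bfseries}{ ---}{5pt}{}
\newtheoremstyle{itdfn}{\topsep}{\topsep}{}{0pt}{\sffamily\bfseries}{}{5pt}{\thmnumber{#2}\thmnote{\normalfont\ \ {\sffamily(#3)}.}}
\newtheoremstyle{itrmk}{0.5\topsep}{0.5\topsep}{\normalfont}{0pt}{\sffamily}{ ---}{5pt}{}
\theoremstyle{itthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
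\newtheorem{cor}[thm]{Corollary}
\theoremstyle{itdfn}
\newtheorem{dfn}[thm]{}
\theoremstyle{itrmk}
\newtheorem{comm}[thm]{Comment}

\setlist{leftmargin=20pt,itemsep=0pt,parsep=0pt,topsep=1ex}

\title{The comparison problem for\\diagrammatic $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Chanavat and Hadzihasanovic constructed model structures for $(\infty,n)$-categories on diagrammatic sets, proved that they present spaces when $n=0$, and conjectured that they are Quillen equivalent to the complicial model structures for all $n\in\Ninf$.
We settle the conjecture in its whole range: it holds if and only if $n\le 1$.
For $n=1$, we prove that restriction to oriented simplices is a Quillen equivalence with the Joyal model structure.
For $n\ge 2$, we prove that there is no equivalence at all between the diagrammatic and the standard homotopy theory, and that the former is not even a reflective localisation of the latter containing the globes and their boundaries.
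This also disproves, for every $n\geq 2$, an amended conjecture of Chanavat, according to which the two theories would agree up to $n=3$.
The obstruction is detected by homology, on the sub-2-categories of one finite 2-category with three objects.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A proposed model of $(\infty,n)$-categories faces a sequence of tests.
For $n=0$ it should present spaces, and for $n=1$ it should agree with quasicategories.
In general, it should present the $\infty$-category $\Cat_n$ of complete Segal $\Theta_n$-spaces \cite{Rez10}, which Barwick and Schommer-Pries characterised axiomatically for finite $n$ \cite{BSP21}.
By a theorem of Loubaton \cite{Lou23}, $\Cat_n$ is also presented by the $n$-complicial sets of \cite{Ver08,OR20}, for each $n\in\Ninf$.
We refer to its objects as the \emph{standard} $(\infty,n)$-categories.

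In \cite{CH24c}, Chanavat and Hadzihasanovic introduced a model built on \emph{diagrammatic sets}, the presheaves on a category $\atom$ of directed regular cells called atoms.
Their main theorem provides a model structure whose fibrant objects are the diagrammatic sets in which round pasting diagrams have weak composites and cells above dimension $n$ are weakly invertible.
They proved that it passes the first test.
For the others, they considered the adjunction $i_\Delta\dashv(-)_\Delta$ induced by the inclusion of the oriented simplices into $\atom$, and conjectured that its marked version is a Quillen equivalence with the $n$-complicial model structure for every $n$ \cite[Conjecture 6.1]{CH24c}.

The model has since been shown to be monoidal for the Gray product \cite{Cha25a}, and a close variant of it admits a semi-strictification \cite{CH25}.
The comparison, however, has to our knowledge remained open for every $n>0$.
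It is known that, from dimension 4 onwards, the pasting of diagram shapes satisfies equations which do not follow from the axioms of strict $\omega$-categories.
Chanavat studied the \emph{stricter} $n$-categories in which these equations hold, and proposed as a working conjecture that the diagrammatic and the standard model agree for $n\le3$ \cite{Cha25b}.
In \cite{Cha26}, she extended the homotopical pasting theorem to a class of shapes containing all those of dimension at most 3, and conjectured that diagrammatic $(\infty,n)$-categories are the localisation of $\Cat_n$ at the \emph{fundamental spines} of $n$-dimensional molecules.
By her results, this localisation is trivial for $n\le 3$.

We decide all of these conjectures.
Our first theorem extends the homotopy hypothesis of \cite{CH24c} by one categorical dimension.

\begin{thm*}
The adjunction $i_\Delta\dashv(-)_\Delta$ is a Quillen equivalence between the Joyal model structure on simplicial sets and the $(\infty,1)$-model structure on diagrammatic sets.
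Its marked version is a Quillen equivalence between the 1-complicial and the inductive $(\infty,1)$-model structure.
\end{thm*}

\noindent Our second theorem shows that this is optimal, whichever comparison functor one tries.

\begin{thm*}
Let $2\le n\le\infty$.
The $\infty$-category of diagrammatic $(\infty,n)$-categories is not equivalent to $\Cat_n$, nor to any reflective subcategory of $\Cat_n$ which contains the globes and their boundaries.
The same holds for the inductive and the coinductive marked models.
\end{thm*}

\noindent Hence \cite[Conjecture 6.1]{CH24c} holds if and only if $n\le1$, and the same is true of the conjecture of \cite{Cha26}.

\subsection*{The extra equations and invertible cells}

We explain informally why the threshold is 2 rather than 4.
An $(\infty,2)$-category has cells of dimension 3 and 4, albeit invertible ones, so 4-dimensional equations are a constraint on it.
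We use a molecule with two 4-cells which can be applied in either order, but which cannot be brought side by side.
It contains four 3-dimensional diagrams, connected in a square by four 4-dimensional ones, and together these describe a 2-sphere in a space of 2-cells.
A diagrammatic structure fills this sphere, because the two paths around the square paste to the same molecule.
In a standard $(\infty,2)$-category, there is no reason for it to be filled.

Molecules with this behaviour are not new.
The phenomenon goes back to a counterexample of Forest \cite{For22}, and a 4-dimensional molecule which does not generate a polygraph appears in \cite[Example 8.2.20]{Had24}; ours is of the same kind.
What we show is that the resulting equation remains non-trivial when all cells above dimension 2 are inverted, and that this can be seen in an invariant of the whole homotopy theory.

When $n=1$, there is no such obstruction, because the last vertex of any molecule is a terminal object of the $(\infty,1)$-category that it generates.
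Our proof of this fact is a directed counterpart of \cite[Lemma 5.3]{CH24c}, which follows Henry \cite{Hen18}.
It lets us adapt to diagrammatic sets the theorem that a simplicial set is the localisation of its category of simplices along the last vertex map; see \cite{Ste17} and \cite[Section 7.3]{Cis19}.

\subsection*{Structure of the article}

Section \ref{sec:background} states the results that we use about molecules and the diagrammatic model structures.
In Section \ref{sec:globes}, we prove that the diagrammatic homotopy theories are generated by the globes (Proposition \ref{prop:generation}); both theorems depend on this.
Section \ref{sec:one} treats the case $n=1$ (Theorem \ref{thm:one}).
In Section \ref{sec:nerves}, we construct a 6-dimensional atom, and use it to prove that the diagrammatic nerve of 2-categories does not naturally have the homotopy type of their classifying space (Proposition \ref{prop:discrepancy}).
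In Section \ref{sec:two}, we show that a comparison for any $n\ge2$ would force the opposite conclusion (Theorem \ref{thm:two}).
Section \ref{sec:outlook} lists some questions that remain.

\section{Background on diagrammatic sets}\label{sec:background}

\subsection{Molecules}

We follow the terminology of \cite{Had24,CH24c}.
The facts recalled in this subsection, other than the two lemmas, are from \cite{Had24}.

\begin{dfn}[Molecules and atoms]
A molecule $U$ is a finite graded poset in which the set of faces of each element is split as $\Delta x=\Delta^-x+\Delta^+x$.
Its input and output $k$-boundaries $\bd k-U$, $\bd k+U$ are closed subsets, and are molecules of dimension $\min\set{k,\dim U}$.
The $k$-dimensional elements of $\bd k\alpha U$ are those which belong to no $\Delta^{-\alpha}x$.
We write $\bd k{}U$ for the union of the two boundaries, and omit $k$ when it is $\dim U-1$.
If $\bd k+U=\bd k-V$, the pushout along this boundary is a molecule $U\cp kV$.
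Isomorphisms of molecules are unique, and boundaries and pastings satisfy the axioms of strict $\omega$-categories.

An \emph{atom} is a molecule with a greatest element $\top$; every other molecule is a pasting of two molecules with fewer elements.
A molecule is \emph{round} if $\bd k-U\cap\bd k+U=\bd{k-1}{}U$ for all $k<\dim U$.
Atoms are round.
If $U,V$ are round molecules of the same dimension with the same input and output boundaries, then gluing them along $\bd{}{}U$ and adding a greatest element gives an atom $U\celto V$.
Every atom other than the point $\pt$ has this form.
We let $\compos U\eqdef\bd{}-U\celto\bd{}+U$ for round $U$ of positive dimension.
The \emph{globes} are $O^0\eqdef\pt$ and $O^{k+1}\eqdef O^k\celto O^k$, and $\arr\eqdef O^1$.

We write $s(U)$ and $t(U)$ for the unique elements of $\bd0-U$ and $\bd0+U$, and call $t(U)$ the \emph{last vertex} of $U$.
In a regular directed complex, the closure $\clset x$ of each element is an atom, and we write $s(x)$, $t(x)$ for $s(\clset x)$, $t(\clset x)$.
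\end{dfn}

\begin{dfn}[Layerings]
Let $W$ be a molecule with at most one maximal element of dimension $>j+1$, where $0\le j<\dim W$.
Then $W$ has a \emph{$j$-layering}: a decomposition $W_1\cp j\cdots\cp jW_r$ in which each $W_i$ has exactly one maximal element of dimension $>j$.
These elements are the maximal elements of $W$ of dimension $>j$ \cite[Chapter 4]{Had24}.
\end{dfn}

\begin{lem}\label{lem:context}
Let $W$ be a molecule and $x\in W$ an element of dimension $k=\dim W$.
Then there are molecules $L^{(i)},R^{(i)}$ of dimension $\le i$ such that
\begin{equation}\label{eq:context}
W=L^{(k)}\cp{k-1}\bigl(\cdots\cp1(L^{(1)}\cp0\clset x\cp0R^{(1)})\cp1\cdots\bigr)\cp{k-1}R^{(k)}.
\end{equation}
\end{lem}
\begin{proof}
Take a $(k-1)$-layering, and paste together the layers before and the layers after the one containing $x$, using a boundary of that layer if there are none.
Repeat with a $(k-2)$-layering of the layer containing $x$, and so on.
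\end{proof}

\begin{lem}\label{lem:round}
Let $W$ be a molecule of dimension $k>0$ such that $\bd{}\alpha W$ is an atom for some $\alpha$.
Then $W$ is round.
\end{lem}
\begin{proof}
By globularity, the conditions on boundaries of dimension $<k-1$ follow from the roundness of $\bd{}\alpha W$.
Let $y$ be the greatest element of $\bd{}\alpha W$, and let $x$ be the $k$-dimensional element in the first (if $\alpha=-$) or last (if $\alpha=+$) layer of a $(k-1)$-layering.
The non-empty set $\Delta^\alpha x$ lies in $\bd{}\alpha W$, so it is $\set y$.
Then $y\notin\bd{}{-\alpha}W$, hence $\bd{}-W\cap\bd{}+W\subseteq\bd{}\alpha W\setminus\set y=\bd{k-2}{}W$.
The reverse inclusion holds by globularity.
\end{proof}

\begin{dfn}[Cones and simplices]
The \emph{cone} on a regular directed complex $P$ is the join $\cone P\eqdef P\star\pt$.
Its elements are those of $P$, a new vertex, and an element $x\star\pt$ of dimension $\dim x+1$ for each $x\in P$.
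Here $s(x\star\pt)=s(x)$, and $t(x\star\pt)$ is the new vertex.
Cones define an endofunctor of the category $\atom$ of atoms and cartesian maps.
The iterated cones on $\pt$ are the oriented simplices; they span a full subcategory isomorphic to the simplex category, on which $\cone{(-)}$ restricts to the usual cone.
\end{dfn}

\subsection{Model structures}

\begin{dfn}[Diagrammatic $(\infty,n)$-categories]
The category of presheaves on $\atom$ is denoted by $\dgmSet$.
We identify regular directed complexes with diagrammatic sets, so that unions of closed subsets are pushouts.
A \emph{round diagram} in $X$ is a morphism to $X$ from a round molecule, and a \emph{cell} is one from an atom.
Each $X$ is built from its skeleta by attaching its non-degenerate cells along their boundaries \cite{CH24a}.

Each round diagram $u$ has a degenerate unit $\varepsilon u\colon u\celto u$.
The \emph{equivalences} form the largest class of round diagrams $e\colon u\celto v$ for which there are $e^L,e^R\colon v\celto u$ and members $e\cp{}e^L\celto\varepsilon u$ and $\varepsilon v\celto e^R\cp{}e$ of the class.
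Degenerate round diagrams are equivalences, and morphisms preserve equivalences.
The relation $u\simeq v$, that there exists an equivalence $u\celto v$, is an equivalence relation compatible with pasting in codimension 1 \cite[Theorem 2.22]{CH24c}.
An \emph{$(\infty,n)$-category} is a diagrammatic set in which each round diagram is $\simeq$-related to a cell and each cell of dimension $>n$ is an equivalence.
\end{dfn}

\begin{dfn}[Markings and horns]
A \emph{marked diagrammatic set} has a chosen set of cells of positive dimension, containing the degenerate ones.
These form a category $\mdgmSet$.
In $X^\flat$ only the degenerate cells are marked, and in $X^\natural$ the marked cells are the equivalences.
For an atom $U$, we obtain $\mk U$ from $U^\flat$ by marking $\top$.

Given an atom $U$ and $x\in\Delta^\alpha\top$, the associated \emph{horn} is the inclusion of $\Lambda^x_U\eqdef U\setminus\set{x,\top}$ into $U$.
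It underlies a \emph{marked horn} $(\Lambda^x_U,A)\incl(U,A')$ when
\begin{enumerate}
\item $\bd{}\alpha U$ has a decomposition (\ref{eq:context}) in which all $i$-dimensional elements of $L^{(i)}$ and $R^{(i)}$ are in $A$, for each $i$, and
\item $A'$ is $A\cup\set{x,\top}$ if $\Delta^{-\alpha}\top\subseteq A$, and $A\cup\set\top$ otherwise.
\end{enumerate}
The first condition is automatic if $\bd{}\alpha U=\clset x$.
\end{dfn}

\noindent The following collects \cite[1.14, 3.20, 3.24, 4.9, 4.11, 4.14, 4.21, 4.23, 5.8]{CH24c}.

\begin{thm}\label{thm:source}
For each $n\in\Ninf$, there are an $(\infty,n)$-model structure on $\dgmSet$, and an inductive and a coinductive $(\infty,n)$-model structure on $\mdgmSet$, with the following properties.
\begin{enumerate}
\item The cofibrations are the monomorphisms. In $\mdgmSet$, they are generated by the inclusions $(\bd{}{}U)^\flat\incl U^\flat$ and $U^\flat\incl\mk U$, for atoms $U$.
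\item Marked horns, and the inclusions $U^\flat\incl\mk U$ with $\dim U>n$, are acyclic in both marked model structures.
\item The fibrant objects of $\dgmSet$ are the $(\infty,n)$-categories $X$, and those of the coinductive model structure are the corresponding $X^\natural$.
\item The coinductive model structure is a left Bousfield localisation of the inductive one, and the two coincide if $n<\infty$. The functor $(-)^\flat$ is a left Quillen equivalence from $\dgmSet$ to the coinductive model structure.
\item A morphism of $\dgmSet$ is a weak equivalence if and only if it induces bijections on homotopy classes of morphisms into fibrant objects. Homotopies are taken with respect to a cylinder which does not depend on $n$, and which contains the Gray product $\arr\otimes X$ in such a way that $\arr\otimes v$ is an equivalence for each 0-cell $v$ of $X$.
\item For $n=0$, the colimit-preserving functor $\mathrm{Sd}_\atom\colon\dgmSet\to\sSet$ which sends an atom to its order complex is a left Quillen equivalence to the classical model structure.
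\end{enumerate}
\end{thm}

\begin{dfn}[Underlying $\infty$-categories]\label{dfn:underlying}
We write $\Dgm_n$ for the $\infty$-category presented by the $(\infty,n)$-model structure, or equivalently by the coinductive one, and $\Dind_n$ for the one presented by the inductive model structure.
We write $\Spc$ for the $\infty$-category of spaces.
By Theorem \ref{thm:source}, for $n\ge2$ we have a chain of reflective subcategories
\[
\Spc\simeq\Dgm_0\subseteq\Dgm_1\subseteq\Dgm_2\subseteq\Dgm_n\subseteq\Dind_n.
\]
A diagrammatic set $X$ determines an object in each of them, through $X^\flat$ in the last case, compatibly with the reflectors.
Its image in $\Spc$ is the realisation $|X|$ of $\mathrm{Sd}_\atom X$.
All objects of the model categories are cofibrant, so coproducts, pushouts along monomorphisms, and transfinite composites of monomorphisms are homotopy colimits.
\end{dfn}

\section{Generation by globes}\label{sec:globes}

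\begin{prop}\label{prop:generation}
Let $n\in\Ninf$ and let $\D$ be $\Dgm_n$ or $\Dind_n$.
A full subcategory of $\D$ which contains the globes and is closed under colimits is all of $\D$.
In particular, the functors $\Map(O^k,-)$ are jointly conservative.
\end{prop}
\begin{proof}
Let $\mathscr G$ be such a subcategory; we work in the marked model structures.
By Theorem \ref{thm:source}.1, it suffices to show that $U^\flat$ and $\mk U$ are in $\mathscr G$ for each atom $U$.
We use induction on $k\eqdef\dim U$, the case $k=0$ being clear.
For $k>0$, the inductive hypothesis gives $(\bd{}{}U)^\flat,(\bd{}{}O^k)^\flat\in\mathscr G$.
Moreover $\mk O^k\in\mathscr G$, because $(O^{k-1})^\flat\incl\mk O^k$ is a marked horn.

We define $k$-dimensional molecules $W_0,\dots,W_{k-1}$ such that both $i$-boundaries of $W_i$ are $O^i$.
Let $W_0\eqdef U$.
For $0<i<k$, the $i$-dimensional molecules $\bd i\alpha W_{i-1}$ have input and output boundary $O^{i-1}$, so they are round by Lemma \ref{lem:round}, and we may let
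\[
C_i^-\eqdef O^i\celto\bd i-W_{i-1},\qquad C_i^+\eqdef\bd i+W_{i-1}\celto O^i,\qquad W_i\eqdef C_i^-\cp iW_{i-1}\cp iC_i^+.
\]
By Lemma \ref{lem:round} again, $W_{k-1}$ is round, and we have an atom $H\eqdef W_{k-1}\celto O^k$.
Mark the greatest elements of $H$ and of the $C_i^\alpha$.
Let $x$ and $y$ be the greatest elements of $U$ and of $O^k=\bd{}+H$.
Mark neither of them if we are considering $U^\flat$, and both if we are considering $\mk U$.
Closed subsets of $H$ carry the induced marking; let $Z\eqdef W_{k-1}\setminus\set x$.

The inclusion $\bd{}{}U\incl Z$ is a composite of pushouts of the horns $\bd i\alpha W_{i-1}\incl C_i^\alpha$.
These are marked horns: the missing face is a whole boundary and is unmarked, while the opposite boundary contains the unmarked $i$-dimensional elements of $\bd i\alpha U$.
Hence $\bd{}{}U\incl Z$ and its pushout $U\incl Z\cup U$ are acyclic, and $Z\in\mathscr G$.

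The definition of $W_{k-1}$ is a decomposition (\ref{eq:context}) around $x$, with $L^{(i+1)}=C_i^-$, $R^{(i+1)}=C_i^+$, and with $L^{(1)},R^{(1)}$ points.
All faces of the greatest element of $H$ other than $x$ and $y$ are marked, and $x$ is marked if and only if $y$ is.
It follows that both
\[
Z\cup U=\Lambda^y_H\incl H\qquad\text{and}\qquad Z\cup O^k=\Lambda^x_H\incl H
\]
are marked horns.
Thus $U$, with either marking, is equivalent to the homotopy pushout $Z\cup_{\bd{}{}O^k}O^k$ of objects of $\mathscr G$.

For the last claim, apply the first to the objects $Y$ such that $\Map(Y,-)$ inverts a given morphism.
\end{proof}

\section{Diagrammatic \texorpdfstring{$(\infty,1)$}{(infinity,1)}-categories}\label{sec:one}

Throughout this section $n=1$, so there is only one marked model structure.
We use two standard facts \cite[Section 7]{JT07}.
A cofibration is acyclic if it has the left lifting property against fibrations between fibrant objects.
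Consequently, a left adjoint which preserves cofibrations is left Quillen if its right adjoint preserves fibrations between fibrant objects.

\subsection{Inner horns}

\begin{dfn}[Inner and basic horns]
Let $\Lambda^x_U\incl U$ be a horn with $x\in\Delta^\alpha\top$ and $k\eqdef\dim x\ge1$.
It is \emph{inner} if $s(x)=s(U)$ and $t(x)=t(U)$.
It is \emph{basic} if either $\bd{}\alpha U=\clset x$, or $k\ge2$ and $\bd{}\alpha U$ is $V\cp{k-1}\clset x$ or $\clset x\cp{k-1}V$ for a $k$-dimensional atom $V$.
Basic horns are inner.
\end{dfn}

\begin{lem}\label{lem:horns}
Let $\Lambda^x_U\incl U$ be a horn with $x\in\Delta^\alpha\top$ and $\dim U\ge2$, and let $A$ be a set of edges of $\Lambda^x_U$.
Suppose that $A$ contains the edges of each 1-dimensional molecule in $U$ from $s(U)$ to $s(x)$ or from $t(x)$ to $t(U)$, and that $\Delta^{-\alpha}\top\not\subseteq A$.
Then the horn is acyclic for any marking whose marked edges are those of $A$.
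In particular, inner horns are acyclic cofibrations in $\dgmSet$.
\end{lem}
\begin{proof}
Marking cells of dimension $\ge2$ is an acyclic cofibration, so by 2-out-of-3 we may assume that they are all marked.
In a decomposition of $\bd{}\alpha U$ given by Lemma \ref{lem:context}, $L^{(1)}$ goes from $s(U)$ to $s(x)$ and $R^{(1)}$ from $t(x)$ to $t(U)$, so the first condition for a marked horn holds.
For the second, if $\dim U=2$, then $x$ and some element of $\Delta^{-\alpha}\top$ are unmarked; otherwise, all faces of $\top$ are marked.

For an inner horn we may take $A=\varnothing$, since a 1-dimensional molecule has distinct endpoints.
We conclude because $(-)^\flat$ reflects weak equivalences.
\end{proof}

\begin{lem}\label{lem:basic}
A diagrammatic set $X$ with the right lifting property against basic horns is an $(\infty,1)$-category.
\end{lem}
\begin{proof}
We argue as in \cite[Lemma 4.1, Lemma 4.2]{CH24c}.
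Let $e\colon u\celto v$ be a cell of dimension $k\ge2$.
Finding cells $e^L\colon v\celto u$ and $e\cp{k-1}e^L\celto\varepsilon u$ amounts to filling a basic horn, and dually for $e^R$.
By coinduction, all cells of dimension $\ge2$ are equivalences.
For a round molecule $W$ of positive dimension, $W\incl(W\celto\compos W)$ is a basic horn, and a filler is an equivalence from a given diagram of shape $W$ to a cell.
\end{proof}

\noindent By the small object argument, we obtain a functorial fibrant replacement $X\incl\widehat X$ which is a transfinite composite of pushouts of basic horns.

\begin{prop}\label{prop:quillen}
The functor $i_\Delta$ is left Quillen, both from the 1-complicial model structure on marked simplicial sets $\msSet$ to $\mdgmSet$, and from the Joyal model structure on $\sSet$ to $\dgmSet$.
\end{prop}
\begin{proof}
The functor preserves monomorphisms \cite[Section 6.1]{CH24c}.
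Fibrations between fibrant objects of $\msSet$ are characterised by lifting against the \emph{elementary anodyne extensions} \cite[Theorem 100]{Ver08}, \cite[Section 1]{OR20}.
It suffices to show that these are sent to acyclic cofibrations.
They are the complicial horns, and the thinness, triviality, and saturation extensions.

The complicial horn $\Lambda^k[m]\incl\Delta^k[m]$ is a marked horn when $m=1$.
When $m\ge2$, it has no marked non-degenerate edges if $0<k<m$, only the edge $(0,1)$ if $k=0$, and only the edge $(m-1,m)$ if $k=m$.
In each case Lemma \ref{lem:horns} applies.

The other extensions only add markings.
They are therefore epimorphisms, so it suffices to lift them against fibrant objects $X^\natural$.
All cells of dimension $\ge2$ are marked in $X^\natural$.
On edges, the extensions express the 2-out-of-3 property in a 2-simplex and the 2-out-of-6 property in a 3-simplex.
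Now the 1-dimensional round diagrams of $X$ modulo $\simeq$ form a category, whose unit laws are witnessed by degenerate 2-simplices.
Each 2-simplex gives a commutative triangle in this category, and an edge is an isomorphism in it if and only if it is an equivalence.
Isomorphisms have both properties, which proves the marked case.

The functor $(-)^\flat\colon\sSet\to\msSet$ is a left Quillen equivalence from the Joyal model structure; this is the standard identification of 1-complicial sets with naturally marked quasicategories \cite{Ver08,Rie18,OR20}.
Since $(i_\Delta K)^\flat=i_\Delta(K^\flat)$ and $(-)^\flat\colon\dgmSet\to\mdgmSet$ reflects weak equivalences, the unmarked case follows.
\end{proof}

\noindent We write $\LL\colon\Cat_1\rightleftarrows\Dgm_1:\!\RR$ for the derived adjunction, so $\RR X=\widehat X_\Delta$.

\subsection{Last vertices are terminal}

\begin{dfn}[Conical inclusion]
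Let $P$ be a non-empty closed subset of a regular directed complex $P'$.
We say that $P\subseteq P'$ is \emph{conical} if $P'\cup\cone P\incl\cone{(P')}$ is an acyclic cofibration.
\end{dfn}

\begin{lem}\label{lem:conical}
The following hold.
\begin{enumerate}
\item If $P\subseteq P'\subseteq P''$ and $P\subseteq P'$ is conical, then $P\subseteq P''$ is conical if and only if $P'\subseteq P''$ is.
\item If $P\cap P'\subseteq P'$ is conical, then so is $P\subseteq P\cup P'$.
\item Inner horns are conical.
\item For each molecule $W$, the inclusion $\set{t(W)}\subseteq W$ is conical.
\end{enumerate}
\end{lem}
\begin{proof}
The first two follow from 2-out-of-3 and the stability of acyclic cofibrations under pushout.
For the third, $U\cup\cone{(\Lambda^x_U)}$ is the horn of $\cone U$ at $x\star\pt$, which is inner as soon as $s(x)=s(U)$.
This also covers $\set{t(\arr)}\subseteq\arr$.

We prove the last claim by induction on the dimension, then on the number of elements; it is trivial for $\pt$.
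Suppose that $W=V\cp jV'$ with $V,V'$ smaller.
The molecules $\bd j+V$ and $V$ have the same last vertex, so $\bd j+V\subseteq V$ is conical by the first claim and induction.
Then $V'\subseteq W$ is conical, and we conclude as $t(W)=t(V')$.

Suppose that $W=V\celto V'$ is an atom of dimension $k\ge2$, with last vertex $t$.
Let
\[
C\eqdef V\celto\compos V,\qquad C'\eqdef\compos V\celto V',\qquad M\eqdef C\cp{k-1}C'.
\]
In $M$ we have $V\cap V'\subseteq V\cap\compos V=\bd{}{}V$, so $M$ is round and there is an atom $H\eqdef M\celto W$.
The inclusions $V\subseteq C$, $V'\subseteq C'$, and $M\subseteq H$ are inner horns.
By induction, the inclusions of $\set t$ into $V$, $V'$, and $\compos V$ are conical.
Hence so are, successively, $\set t\subseteq C$, $\set t\subseteq C'$, $\compos V\subseteq C$, $C'\subseteq M$, and $\set t\subseteq H$.

Next, $W\subseteq W\cup C$ is a pushout of $V\subseteq C$, and $W\cup C\subseteq H$ is the inner horn at the greatest element of $C'$.
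So $W\subseteq H$ is both acyclic and conical.
In the square
\[\begin{tikzcd}
W\cup\cone{\set t}\ar[r,hook]\ar[d,hook]&\cone W\ar[d,hook]\\
H\cup\cone{\set t}\ar[r,hook]&\cone H
\end{tikzcd}\]
the left morphism is a pushout of $W\subseteq H$, and the right one factors as acyclic cofibrations $\cone W\incl H\cup\cone W\incl\cone H$.
The bottom morphism is acyclic, so the top one is too.
\end{proof}

\begin{prop}\label{prop:terminal}
For each atom $U$, the vertex $t(U)$ is a terminal object of $\RR U$.
\end{prop}
\begin{proof}
Let $X\eqdef\widehat U$ and $t\eqdef t(U)$.
Let $X_{/t}$ be the diagrammatic set whose cells of shape $V$ are the cells $\cone V\to X$ sending the new vertex to $t$.
Since $X$ is fibrant, the projection $X_{/t}\to X$ has the right lifting property against conical inclusions.
By Lemma \ref{lem:conical}, it then has the right lifting property against $\set t\incl U\incl X$.
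So it has a section which sends $t$ to the degenerate edge at $t$.
Restricting to simplices, the quasicategory $X_\Delta$ is a retract of its slice $(X_\Delta)_{/t}$, in such a way that $t$ is sent to the terminal object $\mathrm{id}_t$.
Each mapping space into $t$ is therefore a retract of a contractible space.
\end{proof}

\subsection{The last vertex localisation}

\begin{dfn}[Last vertex localisation]
Let $X$ be a diagrammatic set and $\atom/X$ its category of cells.
A morphism of $\atom/X$ is a \emph{last vertex morphism} if its underlying map $V\to U$ sends $t(V)$ to $t(U)$.
We let $\Phi X$ be the nerve of $\atom/X$ with these edges marked.
We regard it as an object of Lurie's model category of simplicial sets with marked edges \cite[Section 3.1]{Lur09}, where it presents the localisation of $\atom/X$ at the last vertex morphisms.
The $k$-simplices of the nerve form the set $\coprod_{U_0\to\dots\to U_k}X(U_k)$, so $\Phi$ preserves colimits and monomorphisms.
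\end{dfn}

\begin{lem}\label{lem:phi}
The following hold.
\begin{enumerate}
\item For a regular directed complex $P$, $\Phi P$ is the localisation of the poset $P$ at the relations $x\le y$ with $t(x)=t(y)$, compatibly with inclusions.
\item For a molecule $W$, the vertex $t(W)$ is terminal in $\Phi W$.
\item The functor $\Phi$ sends basic horns to equivalences.
\end{enumerate}
\end{lem}
\begin{proof}
The functor $P\to\atom/P$ which sends $x$ to the inclusion of $\clset x$ is fully faithful, and has a left adjoint given by images.
Both functors preserve last vertex morphisms.
The unit consists of surjective maps of atoms, which are last vertex morphisms.
This proves the first claim.

Localisation functors are final \cite[Section 7.1]{Cis19}, so they preserve terminal objects.
If $W$ is an atom, then $\top$ is terminal in $\Phi W$, and so is $t(W)\cong\top$.
For the general case, we use the following observation.
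\begin{itemize}
\item[($*$)] Let $P=V\cup V'$. Suppose that a vertex is terminal in both $\Phi(V\cap V')$ and $\Phi V$. Then a terminal object of $\Phi V'$ is terminal in $\Phi P$.
\end{itemize}
Indeed, $\Phi(V\cap V')\to\Phi V$ is final, and final functors are stable under pushout in $\Cat_1$, being left orthogonal to right fibrations.
The second claim follows from ($*$) by induction on the size of $W=V\cp jV'$.

Let $\Lambda\eqdef\Lambda^x_U$ be a basic horn and $t\eqdef t(U)=t(x)$.
Either $\Lambda=\bd{}{-\alpha}U$, or $\Lambda=V\cup\bd{}{-\alpha}U$ with $V$ as in the definition.
In the latter case, the intersection is the input or output boundary of $V$, by roundness of $U$ and $\clset x$.
All these molecules have last vertex $t$, so $t$ is terminal in $\Phi\Lambda$ by ($*$).

The inclusion of posets $U\setminus\set x\incl U$ has a left adjoint which sends $x$ to $\top$.
Since $t(x)=t(\top)$, the adjunction becomes an equivalence on localisations.
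Now $U\setminus\set x$ is $\Lambda$ with a greatest element adjoined.
Its localisation is obtained from $\Phi\Lambda$ by adjoining a terminal object $\top$ and inverting $t\to\top$; the other relations $z\le\top$ with $t(z)=t$ are then inverted by 2-out-of-3.
As $t$ is terminal in $\Phi\Lambda$, the inclusion of $\Phi\Lambda$ into its cone has a right adjoint, whose counit at $\top$ is $t\to\top$.
Inverting this morphism therefore gives back $\Phi\Lambda$.
\end{proof}

\begin{prop}\label{prop:phi}
The functor $\Phi$ is left Quillen, so it induces a colimit-preserving functor $\Phi\colon\Dgm_1\to\Cat_1$.
\end{prop}
\begin{proof}
It remains to show that $\Phi$ preserves weak equivalences.
By Lemma \ref{lem:phi}, it sends $X\incl\widehat X$ to an equivalence.
Weak equivalences between fibrant objects are homotopy equivalences, so it suffices to show that $\Phi f\simeq\Phi g$ whenever there is a homotopy from $f\colon X\to Y$ to $g$.

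An edge $e\colon v\celto w$ of $Y$ gives a morphism $[e]\colon v\to e\cong w$ in the homotopy category of $\Phi Y$, and we extend $[-]$ to paths by composition.
Units go to identities, since $\Phi\pt$ is terminal.
If there is a 2-dimensional round diagram $u\celto u'$ of shape $W$, then $[u]=[u']$, because $t(W)$ is terminal in $\Phi W$.
It follows that $[e]$ is invertible when $e$ is an equivalence.

Let $H\colon\arr\otimes X\to Y$ be the restriction of the homotopy.
Sending a cell $u\colon U\to X$ to $H\circ(\arr\otimes u)$ defines a functor $\atom/X\to\atom/Y$.
The two end inclusions $U\incl\arr\otimes U$ give natural transformations to this functor from $\atom/f$ and from $\atom/g$.
The components of the second are last vertex morphisms.
In $\Phi Y$, the component of the first at $u$ is isomorphic to $[H(\arr\otimes u(t(U)))]$, which is invertible by Theorem \ref{thm:source}.5.
So $\Phi f$ and $\Phi g$ are isomorphic on $\atom/X$, hence on its localisation.
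\end{proof}

\begin{thm}\label{thm:one}
Both Quillen adjunctions of Proposition \ref{prop:quillen} are Quillen equivalences.
\end{thm}
\begin{proof}
By 2-out-of-3 for Quillen equivalences, it suffices to treat the unmarked one.
We show that $\Phi$ is inverse to $\LL$.

Sending a cell of the oriented $k$-simplex to the image of its last vertex is a functor to $[k]$, natural in $[k]$.
It identifies $\Phi\LL[k]$ with $[k]$.
Indeed, on the poset of faces it is the function $\max$, which has a fully faithful right adjoint $i\mapsto\set{0,\dots,i}$ whose unit consists of last vertex morphisms.
Since $\Phi\LL$ preserves colimits and $\Cat_1$ is a localisation of the $\infty$-category of simplicial spaces, $\Phi\LL\simeq\mathrm{id}$.

For the other composite, let $\mathscr E\to\dgmSet$ be the cocartesian fibration classified by $X\mapsto\RR X$.
By Proposition \ref{prop:terminal}, its fibres over atoms have terminal objects.
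The full subcategory of $\mathscr E$ on these objects projects to $\atom$ by an equivalence, since its mapping spaces over each map of atoms are contractible.
We obtain a functor $\atom\to\mathscr E$ over $\dgmSet$ which sends $U$ to $t(U)\in\RR U$.
The free cocartesian fibration on $\atom\to\dgmSet$ is the comma category, which is classified by $X\mapsto\atom/X$ \cite[Theorem 4.5]{GHN17}.
So our functor extends to a natural transformation
\[
\theta_X\colon\atom/X\to\RR X.
\]
It sends a cell $u\colon U\to X$ to $u(t(U))$, and a morphism $f\colon V\to U$ over $X$ to the image of the essentially unique morphism $f(t(V))\to t(U)$ in $\RR U$.
Thus $\theta_X$ inverts the last vertex morphisms.
It induces a natural transformation $\Phi\to\RR$ of functors on $\Dgm_1$, with transpose $\LL\Phi\to\mathrm{id}$.

The component at $\pt$ is a morphism between terminal objects.
The component at $\arr$ is the transpose of a functor $[1]\simeq\Phi\arr\to\RR\arr$ which picks a morphism from $s(\arr)$ to $t(\arr)$.
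As $t(\arr)$ is terminal, this functor is equivalent to the unit of the adjunction at $[1]$, so its transpose is an equivalence.
For $k\ge2$, the inclusion $O^{k-1}\incl O^k$ is an inner horn, so $O^k\simeq\arr$.
Hence $\LL\Phi\to\mathrm{id}$ is an equivalence on all globes.
Both functors preserve colimits, and we conclude by Proposition \ref{prop:generation}.
\end{proof}

\section{Two homotopy types of a 2-category}\label{sec:nerves}

\subsection{Nerves and their chain complexes}

In this section, 2-categories are strict.

\begin{dfn}[Diagrammatic nerve]\label{dfn:nerve}
Each regular directed complex $P$ generates a strict $\omega$-category $\Mol/P$.
The \emph{diagrammatic nerve} $\N C$ of a 2-category $C$ has, as its cells of shape $U$, the strict functors $\Mol/U\to C$.
We use two results of Chanavat \cite{Cha25b}.
\begin{enumerate}
\item Every 2-category is stricter. Concretely, a morphism $P\to\N C$ is a labelling of the elements of $P$ of dimension $k\le2$ by $k$-cells of $C$, compatible with boundaries, such that the input and output boundary of each 3-dimensional element have the same composite in $C$.
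\item The functor $\N$ is right Quillen from the folk model structure on 2-categories to the $(\infty,2)$-model structure.
\end{enumerate}
\end{dfn}

\begin{dfn}[Cellular chains]
The realisation of an atom is a ball, bounded by the realisation of its boundary \cite{Had24}.
So $|X|$ is a CW complex with one cell for each non-degenerate cell of $X$.
Its cellular chain complex over $\F$ is generated by the cells of $X$, modulo the degenerate ones.
Barycentric subdivision of chains is a natural quasi-isomorphism from this complex to the normalised chains of $\mathrm{Sd}_\atom X$.
Given a morphism from a regular directed complex $P$ to $X$, each $x\in P$ determines a chain $[x]$, and
\[
d[x]=\sum_{y\in\Delta x}[y].
\]
\end{dfn}

\begin{dfn}[Classifying space]
The \emph{classifying space} $\B C$ of a 2-category is the realisation of its double nerve, the bisimplicial set
\[
(p,q)\mapsto\coprod_{x_0,\dots,x_p}C(x_0,x_1)_q\times\dots\times C(x_{p-1},x_p)_q,
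\]
where $C(x,y)_q$ is the set of strings of $q$ composable arrows in $C(x,y)$.
Its chains are naturally modelled by the total complex of the normalised double complex.
\end{dfn}

\begin{dfn}[The 2-category $Q$]
The 2-category $Q$ has objects $0,1,2$, trivial endomorphism categories, and no 1-cells from a larger to a smaller object.
The category $Q(0,1)$ is a single arrow $\ell\colon a_0\celto a_1$, and $Q(1,2)$ is a single arrow $r\colon e_0\celto e_1$.
Writing $\cp0$ as juxtaposition, $Q(0,2)$ is generated by the graph
\[\begin{tikzcd}[row sep=small]
&&a_1e_0\ar[dr,"a_1r"]\\
f\ar[r,shift left,"b_0"]\ar[r,shift right,"b_1"']&a_0e_0\ar[ur,"\ell e_0"]\ar[dr,"a_0r"']&&a_1e_1\ar[r,shift left,"c_0"]\ar[r,shift right,"c_1"']&g\\
&&a_0e_1\ar[ur,"\ell e_1"']
\end{tikzcd}\]
subject to the equality of all parallel paths of length at least 2.
The only distinct parallel 2-cells are thus $b_0,b_1$ and $c_0,c_1$.
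We give names to the unique 2-cells
\[
p\colon f\celto a_1e_0,\quad q\colon f\celto a_0e_1,\quad p'\colon a_1e_0\celto g,\quad q'\colon a_0e_1\celto g,\quad h\colon f\celto g.
\]
Let $\Sub Q$ be the poset of sub-2-categories of $Q$.
For $i,j\in\set{0,1}$, we obtain $Q_{i*}$ by deleting $b_{1-i}$ and $Q_{*j}$ by deleting $c_{1-j}$, and let $Q_{ij}\eqdef Q_{i*}\cap Q_{*j}$.
Finally, $Q_\bot\subseteq Q_{ij}$ has all objects and 1-cells of $Q$, and only $p,q,p',q',h$ as its non-identity 2-cells.
\end{dfn}

\subsection{An atom of dimension 6}

We use the names of the cells of $Q$ also for atoms of the evident shapes, and for their greatest elements.
For instance, $h$ is a 2-globe and $p$ has shape $\arr\celto(\arr\cp0\arr)$.
We write $\cdot$ for $\cp1$.
In each pasting or rewrite below, the names common to the two molecules are exactly those of the boundary along which they are glued.
So each molecule that we construct has at most one element of any given name, and the faces of an element depend only on its name.

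\begin{dfn}[Dimension 3]
For $i,j\in\set{0,1}$, we define the 3-dimensional atoms
\begin{align*}
\kappa_i&\eqdef p\celto b_i\cdot\ell e_0,&\kappa'_j&\eqdef p'\celto a_1r\cdot c_j,&\mu&\eqdef h\celto p\cdot p',\\
\lambda_i&\eqdef b_i\cdot a_0r\celto q,&\lambda'_j&\eqdef\ell e_1\cdot c_j\celto q',&\nu&\eqdef h\celto q\cdot q'.
\end{align*}
Their input and output boundaries are round by Lemma \ref{lem:round}.
Since $\ell e_0\cdot a_1r=a_0r\cdot\ell e_1$, we can form the molecules
\begin{align*}
D_i&\eqdef(\kappa_i\cdot a_1r)\cp2(\lambda_i\cdot\ell e_1),&&\text{from $p\cdot a_1r$ to $q\cdot\ell e_1$},\\
D'_j&\eqdef(\ell e_0\cdot\kappa'_j)\cp2(a_0r\cdot\lambda'_j),&&\text{from $\ell e_0\cdot p'$ to $a_0r\cdot q'$},\\
V_{ij}&\eqdef\mu\cp2(\kappa_i\cdot\kappa'_j)\cp2(\lambda_i\cdot\lambda'_j),&&\text{from $h$ to $q\cdot q'$}.
\end{align*}
The molecule $V_{ij}$ is round by Lemma \ref{lem:round}, and $\compos{V_{ij}}=\nu$.
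The other two are round because
\begin{align*}
\clset{p,r}\cap\clset{q,\ell}&=\clset{f,a_1,e_1}=\bd1{}D_i,\\
\clset{\ell,p'}\cap\clset{r,q'}&=\clset{a_0,e_0,g}=\bd1{}D'_j,
\end{align*}
and their two 1-boundaries meet in $\set{0,2}$.
By the interchange law,
\begin{align*}
V_{ij}&=\mu\cp2(p\cdot\kappa'_j)\cp2(D_i\cdot c_j)\cp2(q\cdot\lambda'_j)\\
&=\mu\cp2(\kappa_i\cdot p')\cp2(b_i\cdot D'_j)\cp2(\lambda_i\cdot q').
\end{align*}
\end{dfn}

\begin{dfn}[Dimension 4]
We define the atoms
\[
\xi\eqdef D_0\celto D_1,\qquad\xi'\eqdef D'_0\celto D'_1,\qquad v_{ij}\eqdef V_{ij}\celto\nu,
\]
and the molecules
\begin{align*}
U_{*j}&\eqdef\mu\cp2(p\cdot\kappa'_j)\cp2(\xi\cdot c_j)\cp2(q\cdot\lambda'_j),&&\text{from $V_{0j}$ to $V_{1j}$},\\
U_{i*}&\eqdef\mu\cp2(\kappa_i\cdot p')\cp2(b_i\cdot\xi')\cp2(\lambda_i\cdot q'),&&\text{from $V_{i0}$ to $V_{i1}$}.
\end{align*}
\end{dfn}

\begin{lem}\label{lem:equation}
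The molecules $U_{*0}\cp3U_{1*}$ and $U_{0*}\cp3U_{*1}$ are isomorphic.
\end{lem}
\begin{proof}
The first is obtained from $V_{10}$ by adding the elements $b_0,\kappa_0,\lambda_0,\xi$ and $c_1,\kappa'_1,\lambda'_1,\xi'$.
The second is obtained from $V_{01}$ by adding $c_0,\kappa'_0,\lambda'_0,\xi'$ and $b_1,\kappa_1,\lambda_1,\xi$.
Each therefore has exactly one element for each of the 31 names
\[
0,1,2;\quad a_i,e_j,f,g;\quad\ell,r,b_i,c_j,p,q,p',q',h;\quad\kappa_i,\lambda_i,\kappa'_j,\lambda'_j,\mu;\quad\xi,\xi',
\]
and elements with the same name have the same input and output faces.
\end{proof}

\begin{dfn}[Dimensions 5 and 6]\label{dfn:omega}
The molecules $U_{*j}\cp3v_{1j}$ and $U_{i*}\cp3v_{i1}$ have output boundary $\nu$, so they are round by Lemma \ref{lem:round}.
We define the atoms
\[
u_{*j}\eqdef(U_{*j}\cp3v_{1j})\celto v_{0j},\qquad u_{i*}\eqdef(U_{i*}\cp3v_{i1})\celto v_{i0},
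\]
and the molecules
\[
T\eqdef(U_{*0}\cp3u_{1*})\cp4u_{*0},\qquad T'\eqdef(U_{0*}\cp3u_{*1})\cp4u_{0*}.
\]
Both have output boundary $v_{00}$, so they are round.
Their input boundaries $U_{*0}\cp3U_{1*}\cp3v_{11}$ and $U_{0*}\cp3U_{*1}\cp3v_{11}$ agree by Lemma \ref{lem:equation}.
Hence there is an atom $\Omega\eqdef T\celto T'$, whose faces are $u_{*0},u_{*1},u_{0*},u_{1*}$.

Label each element of $\Omega$ of dimension $\le2$ with the cell of $Q$ of the same name.
The 3-dimensional elements are $\kappa_i,\lambda_i,\kappa'_j,\lambda'_j,\mu,\nu$, and in each case there is only one 2-cell of $Q$ between the two 1-boundaries.
We obtain a morphism $\Omega\to\N Q$.
It sends $\mu$ and $\nu$ into $\N Q_\bot$, $v_{ij}$ into $\N Q_{ij}$, $u_{i*}$ into $\N Q_{i*}$, and $u_{*j}$ into $\N Q_{*j}$.
\end{dfn}

\subsection{A secondary operation}

\begin{dfn}[The operation $\sigma$]
Let $K$ be a functor from $\Sub Q$ to chain complexes over $\F$.
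We say that $K$ is \emph{admissible} if its values at the eight 2-categories $Q_{ij},Q_{i*},Q_{*j}$ are acyclic.
In this case, we define a linear map
\[
\sigma_K\colon H_3K(Q_\bot)\to H_5K(Q),
\]
leaving the transition maps of $K$ implicit.
Given a 3-cycle $w$, choose $y_{ij}\in K(Q_{ij})$ with $dy_{ij}=w$.
Then choose $z_{i*}\in K(Q_{i*})$ and $z_{*j}\in K(Q_{*j})$ with
\[
dz_{i*}=y_{i0}+y_{i1},\qquad dz_{*j}=y_{0j}+y_{1j}.
\]
We let $\sigma_K(w)$ be the class of the cycle $z_{0*}+z_{1*}+z_{*0}+z_{*1}$.

This class does not depend on the choices.
By acyclicity, two choices of one of the $z$ differ by a boundary.
Changing $y_{ij}$ by $dy$ is compensated by adding $y$ to both $z_{i*}$ and $z_{*j}$, which preserves the sum.
Changing $w$ by $dy$ is compensated by adding $y$ to all the $y_{ij}$.
Clearly $\sigma_K$ is natural in $K$, so admissibility and the injectivity of $\sigma_K$ are invariant under zigzags of natural quasi-isomorphisms.
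\end{dfn}

\begin{prop}\label{prop:discrepancy}
The functors $C\mapsto|\N C|$ and $C\mapsto\B C$ from $\Sub Q$ to $\Spc$ are not equivalent.
\end{prop}
\begin{proof}
For $C\in\Sub Q$, let $C^f$ be obtained by deleting the 1-cell $f$ and the 2-cells incident to it, and define $C^g$ likewise.
Let $K^\N(C)$ be the quotient of the cellular chains of $\N C$ by those of $\N C^f$ and $\N C^g$.
Define $K^\B(C)$ in the same way from the double nerve.
Both nerves preserve intersections, so these complexes are the total cofibres of the squares of chains on $C^f\cap C^g$, $C^f$, $C^g$, and $C$.
An equivalence of the two functors would therefore give a zigzag of natural quasi-isomorphisms between $K^\N$ and $K^\B$.

We first show that $K^\B$ is admissible and that $\sigma_{K^\B}$ is injective.
A non-degenerate bisimplex which involves both $f$ and $g$ has bidegree $(1,k)$ for some $k$, and is a string of $k$ non-identity arrows from $f$ to $g$ in $C(0,2)$.
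Its degree is 2 plus the number of its intermediate objects.
Its differential in $K^\B(C)$ is the sum of the strings obtained by omitting one intermediate object.
Such a string consists of three independent choices:
\begin{itemize}
\item whether it passes through $a_0e_0$, and if so by which $b_i$;
\item whether it passes through $a_1e_0$, through $a_0e_1$, or through neither;
\item whether it passes through $a_1e_1$, and if so by which $c_j$ it leaves.
\end{itemize}
For a set $S$, let $E(S)$ be the complex with basis $S$ in degree 1 and $\set1$ in degree 0, where $ds=1$ for $s\in S$.
For $C$ equal to $Q$, $Q_\bot$, or one of the eight intermediate 2-categories, we obtain
\[
K^\B(C)=E(\set{b_0,b_1}\cap C)\otimes E(\set{a_1e_0,a_0e_1})\otimes E(\set{c_0,c_1}\cap C),
\]
with degrees raised by 2.
As $E(S)$ is acyclic when $S$ is a singleton, $K^\B$ is admissible.
Let $\zeta\eqdef a_1e_0+a_0e_1$.
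Then $H_3K^\B(Q_\bot)$ is spanned by $1\otimes\zeta\otimes1$, and we may choose
\[
y_{ij}=b_i\otimes\zeta\otimes1,\qquad z_{i*}=0,\qquad z_{*j}=(b_0+b_1)\otimes\zeta\otimes c_j.
\]
The result is $(b_0+b_1)\otimes\zeta\otimes(c_0+c_1)$, a non-zero cycle in the top degree of $K^\B(Q)$.
So $\sigma_{K^\B}$ is injective.

It now suffices to show that, if $K^\N$ is admissible, then $\sigma_{K^\N}$ is not injective.
We use the morphism $\Omega\to\N Q$ of \ref{dfn:omega}.
The chains of $p,q,\kappa_i,\lambda_i,\xi$ vanish in $K^\N$, because these atoms do not contain $g$.
The chains of $p',q',\kappa'_j,\lambda'_j,\xi'$ vanish because they do not contain $f$.
Letting $w\eqdef[\mu]+[\nu]\in K^\N(Q_\bot)$, we find
\begin{gather*}
dw=[h]+[h]=0,\qquad d[v_{ij}]=w,\\
d[u_{i*}]=[v_{i0}]+[v_{i1}],\qquad d[u_{*j}]=[v_{0j}]+[v_{1j}],
\end{gather*}
in the complexes $K^\N(Q_\bot)$, $K^\N(Q_{ij})$, $K^\N(Q_{i*})$, and $K^\N(Q_{*j})$, respectively.
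So $\sigma_{K^\N}(w)$ is represented by
\[
[u_{0*}]+[u_{1*}]+[u_{*0}]+[u_{*1}]=d[\Omega],
\]
and is zero.

Finally, $w$ is not a boundary in $K^\N(Q_\bot)$.
Let $\chi$ be the 2-cochain on $\N Q_\bot$ with value 1 on the 2-cells labelled $p$, and 0 on all others.
It vanishes on degenerate cells, which are labelled by identities.
Let $\psi\eqdef\chi\circ d$.
Then $\psi$ vanishes on $\N Q_\bot^f$, where $p$ does not occur.
In $Q_\bot^g$, the only non-identity 2-cells are $p$ and $q$, and they can only be composed with identities.
Hence a 2-dimensional pasting diagram in $\N Q_\bot^g$ has exactly one element labelled $p$ if its composite is $p$, and none otherwise.
The two boundaries of a 3-cell have the same composite, so $\psi$ also vanishes on $\N Q_\bot^g$.
Thus $\psi$ is a cocycle on $K^\N(Q_\bot)$, and $\psi(w)=\psi[\mu]+\psi[\nu]=1+0=1$.
\end{proof}

\section{Non-equivalence for \texorpdfstring{$n\ge2$}{n at least 2}}\label{sec:two}

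Throughout this section, we fix $2\le n\le\infty$, and let $\D$ be either $\Dgm_n$ or $\Dind_n$.

\begin{dfn}[Segal $\Theta_m$-spaces]
For $m\in\Ninf$, let $\Seg_m$ be the $\infty$-category of presheaves of spaces on $\Theta_m$ which satisfy the Segal condition, also known as flagged $(\infty,m)$-categories \cite{AF18}.
Its set-valued objects are the strict $m$-categories \cite{Ber02}.
We write $\Gl_k$ for the free strict $k$-cell, and $\partial\Gl_k$ for its boundary.
The complete objects form the reflective subcategory $\Cat_m$.
It contains the \emph{gaunt} $m$-categories, those whose invertible cells are identities, and in particular $\Gl_k$ and $\partial\Gl_k$ for finite $k\le m$.
For $k$ finite, $\Gl_k$ has $2k+1$ endomorphisms: the identity, and the projections onto the input and output $j$-boundary for $j<k$.
Its retracts are the $\Gl_j$ with $j\le k$.
\end{dfn}

\begin{dfn}[Nerves of gaunt 2-categories]
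Let $C$ be a gaunt 2-category.
By \ref{dfn:nerve}, $\N C$ is a fibrant object of the $(\infty,2)$-model structure, and we regard it as an object of $\D$ through the inclusions of \ref{dfn:underlying}.
The diagonal of $C$ is a folk fibration, since $C$ has no non-trivial equivalences to lift.
So the constant simplicial object on $C$ is a simplicial resolution, and derived mapping spaces into $C$ from cofibrant 2-categories are discrete sets of strict functors.
By adjunction,
\[
\Map_\D(O^k,\N C)\simeq C_k,
\]
the set of cells of $C$ of dimension $\le k$, naturally in $C$.
Every natural endomorphism of $C\mapsto C_k$ is the identity or a boundary operator, so it is induced by an endomorphism of $O^k$.
\end{dfn}

\noindent The next lemma is modelled on the computation of the automorphisms of $\Cat_n$ in \cite{BSP21}.
A \emph{duality} is one of the four functors which reverse the direction of 1-cells, of 2-cells, of both, or of neither.

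\begin{lem}\label{lem:rigidity}
Let $\RR\colon\D\to\Seg_m$ be a fully faithful functor with a left adjoint $\LL$.
Suppose that its essential image contains $\Gl_k$ and $\partial\Gl_k$ for all finite $k\le m$.
Then
\begin{enumerate}
\item each $\LL\Gl_k$ is a retract of a globe $O^j$;
\item $m\ge2$, and the functor $C\mapsto\RR\N C$ on gaunt 2-categories is isomorphic to a duality.
\end{enumerate}
\end{lem}
\begin{proof}
The monomorphism $\partial\Gl_k\incl\Gl_k$ is in the image of $\RR$ and is not an equivalence.
By Proposition \ref{prop:generation} and full faithfulness, there is a morphism $\RR O^j\to\Gl_k$ which does not factor through $\partial\Gl_k$.
Then some globular cell of $\RR O^j$ is sent to the top cell of $\Gl_k$, and its input $k$-boundary is a section $\Gl_k\to\RR O^j$.
Applying $\LL$ shows that $P_k\eqdef\LL\Gl_k$ is a retract of $\LL\RR O^j\simeq O^j$.

Let $GC\eqdef\RR\N C$.
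Its space of $k$-cells $\Map(P_k,\N C)$ is a natural retract of the set $C_j$.
So $GC$ is a strict $m$-category, and by the Yoneda lemma there is $\varphi(k)\le2$ with $(GC)_k\cong C_{\varphi(k)}$ naturally in $C$.
Every natural endomorphism of $C_j$ comes from an endomorphism of $O^j$, so every natural endomorphism of its retract $(GC)_k$ comes from one of $P_k$.
Since $\Gl_k$ is in the image of $\RR$, the object $P_k$ has exactly $2k+1$ endomorphisms.
Hence $2\varphi(k)+1\le2k+1$, that is, $\varphi(k)\le k$.

Identities make $(GC)_k$ a natural retract of $(GC)_{k+1}$.
So $\varphi$ is non-decreasing, and this inclusion is a bijection when $\varphi(k)=\varphi(k+1)$.
The value 2 is attained.
Otherwise $G$ would invert $\partial\Gl_2\incl\Gl_2$, although $\RR$ is conservative and $\Map(O^2,\N-)$ does not invert this functor.
In particular, $m\ge2$.
We may now identify the set of all cells of $GC$ with the set of all cells of $C$, so that $(GC)_k=C_{\varphi(k)}$.

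Write $\delta_k^\alpha$ and $*_k$ for the boundary and composition operations of $GC$, and $\bd k\alpha$ and $\cp k$ for those of $C$.
Suppose that $j\eqdef\varphi(k)<2$.
By naturality, each of $\delta_k^-,\delta_k^+$ is one of $\bd j-,\bd j+$.
We claim that they are distinct.
If both were $\bd j\beta$, then $x*_kx'$ would be naturally defined on all pairs with $\bd j\beta x=\bd j\beta x'$.
Such pairs are corepresented by two copies of $\Gl_2$ glued along this boundary, a gaunt 2-category each of whose cells lies in one of the copies.
So $x*_kx'$ would be a natural function of only one argument, say $x$.
Taking $x=\bd j\beta x'$, the unit law would give $\dim x'\le j$ for every $x'$, which is false.

It follows that $\varphi(k+1)>j$.
Indeed, if $\varphi(k+1)=j$, then $\delta_k^\alpha=\delta_k^\alpha\delta_{k+1}^-=\delta_{k+1}^-$ for both $\alpha$, where the first equation is globularity and the second holds because both operators are retractions onto $C_j$.
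This contradicts the claim.
Together with $\varphi(k)\le k$, we get $\varphi(k)=\min\set{k,2}$.
So $GC$ is a 2-category, and after applying a duality we may assume that $\delta_k^\alpha=\bd k\alpha$.

Each operation $*_k$ is determined by its value on the universal composable pair, and the boundaries of this value are prescribed by the axioms.
The category $[2]$ has only one arrow from $0$ to $2$, so $*_0$ and $\cp0$ agree on 1-cells.
In the 2-categories $\Gl_2\amalg_{\Gl_0}\Gl_2$ and $\Gl_2\amalg_{\Gl_1}\Gl_2$ which corepresent composable pairs, a 2-cell is determined by its 1-boundaries.
So $*_k=\cp k$ for $k=0,1$.
\end{proof}

\begin{thm}\label{thm:two}
Let $m\in\Ninf$.
There is no fully faithful right adjoint $\D\to\Seg_m$ whose essential image contains $\Gl_k$ and $\partial\Gl_k$ for all finite $k\le m$.
\end{thm}
\begin{proof}
Suppose that $\RR$ is one, with left adjoint $\LL$, and let $\pi\colon\D\to\Spc$ be the reflector of \ref{dfn:underlying}.
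By Lemma \ref{lem:rigidity}, each $\pi\LL\Gl_k$ is a retract of a ball $|O^j|$, so it is contractible.
Each object of $\Theta_m$ is, in $\Seg_m$, an iterated pushout of globes along globes.
So the colimit-preserving functor $\pi\LL$ is constant at the point on $\Theta_m$, and it therefore sends each object of $\Seg_m$ to the colimit of its underlying presheaf.

For a 2-category $C$, this colimit is naturally $\B C$; compare \cite{AM20}.
Indeed, the inclusion $\Theta_2\incl\Theta_m$ has a left adjoint, given by truncation.
Hence the presheaf of $C$ on $\Theta_m$ is the left Kan extension of its restriction to $\Theta_2$, and the two have the same colimit.
The double nerve is the further restriction along the functor $\Delta\times\Delta\to\Theta_2$ given by $([p],[q])\mapsto[p]([q],\dots,[q])$.
The non-empty hom-categories of an object $[p]([q_1],\dots,[q_p])$ of $\Theta_2$ are contractible, so its classifying space is equivalent to that of $[p]$, which is contractible.
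By Quillen's Theorem A, this second restriction also preserves the colimit.
Moreover, dualities act by automorphisms of $\Theta_2$, so they leave the colimit unchanged.

By full faithfulness and Lemma \ref{lem:rigidity}, we obtain equivalences
\[
|\N C|\simeq\pi\N C\simeq\pi\LL\RR\N C\simeq\B C,
\]
natural in the gaunt 2-category $C$.
All sub-2-categories of $Q$ are gaunt, so this contradicts Proposition \ref{prop:discrepancy}.
\end{proof}

\begin{cor}\label{cor:main}
Let $n\in\Ninf$.
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $n\le1$;
\item $i_\Delta\dashv(-)_\Delta$ is a Quillen equivalence between the $n$-complicial and the inductive $(\infty,n)$-model structure;
\item $\Dgm_n$ or $\Dind_n$ is equivalent to $\Cat_n$;
\item $\Dgm_n$ or $\Dind_n$ is equivalent to the localisation of $\Cat_n$ at the fundamental spines of $n$-dimensional molecules.
\end{enumerate}
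\end{cor}
\begin{proof}
The implication from (a) to (b) is in \cite[Section 6.1]{CH24c} for $n=0$, and is Theorem \ref{thm:one} for $n=1$.
The implication from (b) to (c) follows from \cite{Lou23}, and the one from (c) to (a) from Theorem \ref{thm:two}.

For $n\le1$, the localisation in (d) is trivial \cite{Cha26}, so (a) implies (d).
For the converse, the fundamental spine of a molecule $U$ compares $\Mol/U$ with the colimit of the $\Mol/\clset x$ for $x\in U$.
Gaunt stricter $n$-categories are local for these morphisms.
The strict $\omega$-category generated by a regular directed complex is stricter \cite{Cha25b}, so $\Gl_k=\Mol/O^k$ and $\partial\Gl_k=\Mol/\bd{}{}O^k$ are local.
By Theorem \ref{thm:two}, (d) then fails for $n\ge2$.
\end{proof}

\begin{comm}
Theorem \ref{thm:two} also applies to every reflective subcategory of $\Cat_\infty$ which contains $\Cat_k$ for all finite $k$.
The failure at $n=\infty$ is therefore unrelated to the choice between inductive and coinductive equivalences.
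\end{comm}

\section{Outlook}\label{sec:outlook}

Our results do not identify $\Dgm_n$ for $n\ge2$.
Since it is not a localisation of $\Cat_n$ containing the globes and their boundaries, it is natural to ask whether it is monadic over $\Cat_n$, the extra equations being witnessed by additional structure.
Proposition \ref{prop:generation} is a first step, as it shows that any right adjoint which computes the spaces of globular cells is conservative.
We have also not treated the variants of the model in \cite{CH25}.
The atom $\Omega$ is available in those, and we expect the same obstruction.

A second question is whether a smaller class of atoms gives a model of standard $(\infty,n)$-categories for all $n$.
The pasting theorem of \cite{Cha26} applies to all complexes whose atoms have an acyclic oriented Hasse diagram.
This condition excludes our example, since the oriented Hasse diagram of $\xi$ contains the cycle
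\[
\ell\to a_1\to1\to e_0\to r\to\lambda_0\to q\to a_0\to\ell.
\]
The acyclic atoms are thus a natural candidate.

\end{document}
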